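\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\frakA}{\mathfrak{A}}
\newcommand{\frakB}{\mathfrak{B}}
\newcommand{\frakT}{\mathfrak{T}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\GF}{\ensuremath{\mathsf{GF}}}
\newcommand{\muGF}{\ensuremath{\mu\mathsf{GF}}}
\newcommand{\tup}[1]{{\bar {#1}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{Finite Satisfiability for Guarded Fixpoint Logic\\ without Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of B\'ar\'any and Boja\'nczyk that
finite satisfiability for guarded fixpoint logic is 2ExpTime-complete, and
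ExpTime-complete for bounded width. The upper bounds use only textbook facts
about parity games. \\
{\it Keywords} guarded fixpoint logic, finite satisfiability, parity games
\end{abstract}


\section{Introduction} \label{sec_intro}

The \emph{guarded fragment} (\GF) of first-order logic~\cite{ABN98} is decidable
and has the finite model property~\cite{Gr99}. Adding least and greatest
fixpoints gives \emph{guarded fixpoint logic} (\muGF). Gr\"adel and
Walukiewicz~\cite{GW99} proved that this extension is still decidable, although
some of its sentences have only infinite models. Whether one can decide the
existence of a finite model was settled by B\'ar\'any and Boja\'nczyk.

\begin{maintheorem}[\cite{BB12}] \label{thrm_main}
Finite satisfiability of \muGF\ sentences is {\sc 2ExpTime}-complete.
For sentences of bounded width it is {\sc ExpTime}-complete.
\end{maintheorem}

Both lower bounds are inherited from \GF~\cite{Gr99}, so the task is to prove
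the upper bounds. The argument of~\cite{BB12}, the only one we know of, invokes
three substantial results: the translation of \muGF\ into two-way alternating
automata~\cite{GW99}, Boja\'nczyk's emptiness test for such automata over finite
graphs~\cite{Boj02}, and the construction of finite guarded bisimilar structures
by B\'ar\'any, Gottlob and Otto~\cite{BGO10}. Fiuk~\cite{Fiuk26} has since found
a much easier way to build finite models for \GF. His method offers an
alternative to the third result, but leaves the first two in place, along with
the theory of automata on infinite trees behind them.

The proof below uses none of the three, and involves no trees, bisimulations or
determinisation theorems. It has three steps.
\begin{enumerate} \setlength{\itemsep}{-0.2em}
  \item[i.] Truth in a finite structure is certified by numerical ranks.
        A finite set of small ranked structures that is closed under witnesses
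        can be assembled at random into a finite model.
  \item[ii.] We let a player produce such witnesses one after another, and
        require her to avoid monotone sequences of infinitely many ranks.
        A queue turns this into a parity game, which is finite up to
        order-preserving changes of the ranks.
  \item[iii.] If she wins, and always spaces new ranks evenly, then the ranks in
        each small structure stay a fixed distance apart. Rounding them gives
        the finite set needed in~i.
\end{enumerate}
The main saving comes from the fact that all ranks in a small structure lie in
one linear order. Because of this, it is enough to follow them forwards along
a play, and they can be followed greedily.

Several ideas are borrowed. The ranks are a form of the signatures of Streett
and Emerson~\cite{SE89}, see also~\cite{Jur00}. Sets of small structures closed
under witnesses are a standard tool for \GF~\cite{ABN98,Gr99}. The random
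construction in Lemma~\ref{lemma_random} is an adaptation of
Fiuk's~\cite{Fiuk26}, which builds on Gurevich and Shelah~\cite{GS83}. The link
between finite models and bounded signatures is due to
Boja\'nczyk~\cite{Boj02}. Trading a boundedness condition for an
$\omega$-regular one is a device found there and in work on order
constraints~\cite{DD07,LOS20,EFK21}. Closest to step~iii are Exibard, Filiot and
Khalimov~\cite{EFK21}, who turn a strategy on order types into one on natural
numbers by bounding chains and assigning values on the fly. The queue is a
variant of the latest appearance record~\cite{GH82}. Everything we need from
these sources is proved here; the upper bounds take only
Theorems~\ref{thrm_parity} and~\ref{thrm_eval} for granted.

\paragraph*{\bf Outline of the paper}
Sections~\ref{sec_GFP} and~\ref{sec_parity} recall the logic and the facts about
parity games. Step~i is carried out in Section~\ref{sec_mosaics} and step~ii in
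Section~\ref{sec_game}. Section~\ref{sec_alg} gives the algorithm, whose
correctness proof contains step~iii.


\section{Guarded Fixpoint Logic} \label{sec_GFP}

Signatures are relational and models are nonempty. An \emph{atom} $\alpha$ is an
equality or a formula $R(\tup{x})$ with $R$ in the signature. In negation normal
form, the formulas of \muGF\ are given by
\[\begin{array}{rcl}
  \psi & ::= & \alpha \ \mid\ \lnot\alpha \ \mid\ \psi\land\psi' \ \mid\
      \psi\lor\psi' \ \mid\ \exists\tup{y}\,(\alpha\land\psi) \ \mid\
      \forall\tup{y}\,(\alpha\rightarrow\psi) \ \mid \\[0.4em]
  & & Z(\tup{x}) \ \mid\ [\,\mathsf{LFP}\,Z,\tup{z}\,.\,\psi\,](\tup{x}) \ \mid\
      [\,\mathsf{GFP}\,Z,\tup{z}\,.\,\psi\,](\tup{x}) \ .
\end{array}\]
In a quantified formula the tuple $\tup{y}$ is nonempty, and the \emph{guard}
$\alpha$ contains $\tup{y}$ and all free first-order variables of $\psi$. In a
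fixpoint formula we call $\psi$ the \emph{body} of the fixpoint variable $Z$;
its free first-order variables must be among $\tup{z}$. The operators
$\mathsf{LFP}$ and $\mathsf{GFP}$ denote least and greatest fixpoints. The
\emph{width} of a formula is the largest number of free first-order variables in
a subformula, guards included. Passing to negation normal form preserves the
width and increases the length at most linearly.

For the rest of the paper fix a sentence $\varphi$ of width at most $n$, where
$1 \le n \le |\varphi|$, in which no fixpoint variable is bound twice. A
\emph{fact} of a structure is a true statement $R(\tup{a})$, and its
\emph{support} is the set of components of $\tup{a}$. We consider only
structures in which every fact is an instance of an atom of $\varphi$, since
deleting other facts does not affect $\varphi$.


\section{Parity games} \label{sec_parity}

A \emph{parity game} is played on a directed graph. Each vertex $w$ has a
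priority $\Omega(w)\in\mathbb{N}$ and is owned by one of two players, $\exists$
and $\forall$, who chooses the next edge there. A player who cannot move loses.
An infinite play is won by $\exists$ when the least priority that recurs
infinitely often is even, and by $\forall$ otherwise. A strategy is
\emph{positional} if its choices depend on the current vertex alone.

\begin{theorem}[\cite{EJ91,Zie98}] \label{thrm_parity}
From any vertex of a parity game with $L$ vertices and priorities at most $d$,
one of the players has a positional winning strategy. The winner can be
computed in time $L^{O(d)}$.
\end{theorem}

\paragraph*{The evaluation game}
A \emph{position} of a structure $\frakA$ is a pair $(\psi,\eta)$, where $\psi$
is a subformula of $\varphi$ and $\eta$ maps the free first-order variables of
$\psi$ into $\frakA$. Its \emph{support} is the range of $\eta$. We write
$\varphi$ for the position $(\varphi,\emptyset)$. The positions are the vertices
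of a parity game with the following moves; after each move the valuation is
restricted to the free variables of the new formula.
\begin{itemize} \setlength{\itemsep}{-0.2em}
  \item From a conjunction or a disjunction, go to either component.
  \item From $\exists\tup{y}\,(\alpha\land\psi)$ or
        $\forall\tup{y}\,(\alpha\rightarrow\psi)$, extend $\eta$ to $\tup{y}$
        so that $\alpha$ is true, and go to $\psi$.
  \item From $Z(\tup{x})$, or from the fixpoint formula binding $Z,\tup{z}$
        with arguments $\tup{x}$, go to the body of $Z$ with the valuation
        $\tup{z}\mapsto\eta(\tup{x})$.
\end{itemize}
Literals $\alpha$ and $\lnot\alpha$ have no moves. Player $\exists$ owns the
disjunctions, the existential quantifications and the false literals, and
$\forall$ owns the rest. Give each fixpoint variable a number, odd for
$\mathsf{LFP}$ and even for $\mathsf{GFP}$, that is smaller than the numbers of
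the fixpoint variables bound inside its body. The number of $Z$ is the priority
of all positions $(Z(\tup{x}),\eta)$. The remaining positions get a common
larger even priority. Thus at most $|\varphi|$ odd priorities are in use.

\begin{theorem}[see~\cite{GW99,BG01}] \label{thrm_eval}
$\frakA\models\varphi$ if and only if $\exists$ wins the evaluation game on
$\frakA$ from the position $\varphi$.
\end{theorem}


\section{Mosaics} \label{sec_mosaics}

We first record a winning strategy for the evaluation game inside the structure,
so that it can be verified by looking at $n$ elements at a time.

\paragraph*{Annotations}
An \emph{annotation} of a finite structure \emph{marks} some positions, and
gives each marked position $w$ a real \emph{rank} $r_p(w)\in(0,1)$ for each odd
priority $p$ in use. For a possibly empty set $X$ of elements of an annotated
structure $\frakA$, the \emph{restriction} $\frakA|X$ retains the facts and
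the marked positions, with their ranks, whose support is contained in $X$.
Isomorphisms must preserve marks and the exact values of ranks. An
\emph{embedding} is an isomorphism onto a restriction.

A move from a marked position $w$ to $w'$ is \emph{good} if $w'$ is marked and
\[
  r_p(w') \le r_p(w) \quad \text{for all odd priorities } p\le\Omega(w),
  \text{ strictly if } p=\Omega(w).
\]
A \emph{demand} is a marked position whose formula is an existential
quantification. It is \emph{met} if it has a good move. The annotation is
\emph{sound} if $\varphi$ is marked, all moves from marked positions of
$\forall$ are good, and every marked position of $\exists$ other than a demand
has a good move. Only quantifier moves can leave the support of a position, so
soundness passes to restrictions.

\begin{lemma} \label{lemma_ranks}
A finite structure satisfies $\varphi$ if and only if it has a sound annotation
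in which all demands are met.
\end{lemma}
\begin{proof}
We use Theorem~\ref{thrm_eval}. Given such an annotation, let $\exists$ choose
good moves. Then all moves of the play are good and she is never stuck. If the
least recurring priority $p$ were odd, then from some point on $r_p$ would never
increase and would decrease infinitely often. This is impossible, as there are
finitely many positions.

Conversely, fix a positional winning strategy of $\exists$ and mark the
positions reachable from $\varphi$ under it. Consider the paths that start at a
marked position $w$, obey the strategy, and avoid priorities below an odd $p$.
No position of priority $p$ occurs twice on such a path, or else $\forall$ could
win by repeating a cycle. Let $r_p(w)$ be the largest number of occurrences of
$p$ on such a path, or $0$ if there is no such path. If $\Omega(w)\ge p$ and a
move from $w$ to $w'$ obeys the strategy, then $w$ can be prefixed to any such
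path from $w'$. Hence all moves from marked positions that obey the strategy
are good. Finally, map the ranks into $(0,1)$ by a strictly increasing function.
\end{proof}

\paragraph*{Saturated sets}
A \emph{mosaic} is a soundly annotated structure whose universe is a nonempty
subset of $\{1,\ldots,n\}$. Let $w$ be a demand of a mosaic $M$, with support
$X$. An \emph{answer} to it is a mosaic $M'$ containing $X$ such that
$M'|X=M|X$ and $w$ is met in $M'$. A nonempty set of mosaics is
\emph{saturated} if it contains an answer to every demand of every member.

\begin{lemma} \label{lemma_random}
If there is a finite saturated set, then $\varphi$ has a finite model.
\end{lemma}
\begin{proof}
Let $\calS$ be such a set and $m$ the largest number of elements in a member.
Take a large $N$. For every $X\subseteq\{1,\ldots,N\}$ with $|X|\le m$, choose
independently and uniformly an annotated structure $\frakT_X$ with universe $X$
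that embeds into some member of $\calS$. There are between $1$ and
$c=|\calS|\cdot m!$ choices. Call $X$ \emph{coherent} if $\frakT_Y=\frakT_X|Y$
for all $Y\subseteq X$. We show that some outcome has the following property.
\begin{itemize}
  \item[$(*)$] If $X$ is coherent, then every embedding of $\frakT_X$ into any
  $M\in\calS$ extends to an isomorphism $\frakT_Y\to M$ for some coherent
  $Y\supseteq X$.
\end{itemize}
Fix $X$, a mosaic $M\in\calS$ and an injection $e:X\to M$. Choose
$\ell=\lfloor N/m\rfloor-1$ sets $D_j\subseteq\{1,\ldots,N\}$, disjoint from $X$
and from each other, with bijections $e_j:X\cup D_j\to M$ extending $e$. Let
$E_j$ be the event that $e_j$ restricts to an embedding of $\frakT_Y$ for every
$Y\subseteq X\cup D_j$ that meets $D_j$. Each $E_j$ has probability at least
$\delta=c^{-2^m}$. These events concern disjoint families of sets $Y$, so they
all fail with probability at most $(1-\delta)^\ell$. The number of triples
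$(X,M,e)$ is polynomial in $N$. Hence, for large $N$, there is an outcome in
which some $E_j$ holds for every triple. If $X$ is coherent and $e$ embeds
$\frakT_X$, then $E_j$ implies that $e_j$ embeds $\frakT_Y$ for all
$Y\subseteq X\cup D_j$. So $X\cup D_j$ is coherent and witnesses~$(*)$.

Let $\frakB$ be the union of the $\frakT_X$ over all coherent $X$. It is
nonempty, by $(*)$ for $X=\emptyset$. If $X$ and $Y$ are coherent, then
$\frakT_X$ and $\frakT_Y$ both restrict to $\frakT_{X\cap Y}$. Therefore
$\frakB|X=\frakT_X$ for coherent $X$. Subsets of coherent sets are coherent, so
in $\frakB$ all singletons and all supports of facts and of marked positions are
coherent. Consequently every move from a marked position takes place within a
coherent set: the elements of the guard for a quantifier move, and the support
of the position otherwise. As each $\frakT_X$ is sound, so is $\frakB$.

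Let $w$ be a demand of $\frakB$ with support $X$, and let $e$ embed $\frakT_X$
into $M\in\calS$. Take an answer $M'\in\calS$ to the demand $e(w)$ of $M$. Then
$e$ also embeds $\frakT_X$ into $M'$, so $w$ is met in $\frakB$ by $(*)$.
Lemma~\ref{lemma_ranks} gives $\frakB\models\varphi$.
\end{proof}


\section{The mosaic game} \label{sec_game}

A mosaic $M$ has at most $|\varphi|\,n^n$ positions, and the same bound holds
for the number of possible facts. Let $V(M)$ consist of $0$, $1$ and all ranks
in $M$, and likewise for restrictions of $M$. The size of $V(M)$ is at most
\[
   k = |\varphi|^2\, n^n + 2 \ .
\]

The \emph{mosaic game} has two players, Builder and Challenger. Builder opens
with a mosaic $M_0$. In round $t=0,1,\ldots$ Challenger picks a demand $w_t$ of
$M_t$, and Builder picks an answer $M_{t+1}$ to it. A player who cannot move
loses. With $X_t$ the support of $w_t$, put $V_t=V(M_t)$ and $K_t=V(M_t|X_t)$.
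We think of $K_t$ as the values \emph{kept} in round $t$. Note that
\[
   \{0,1\}\ \subseteq\ K_t\ \subseteq\ V_t\cap V_{t+1}\ .
\]
A \emph{thread} is a finite or infinite sequence $a_s,a_{s+1},\ldots$ with
$a_t\in K_t$ that is either non-decreasing or non-increasing. Builder wins an
infinite play if and only if every thread takes finitely many values.

For instance, suppose that $\varphi$ gives every vertex of a digraph a successor
and, by a least fixpoint, forbids infinite backward paths. Then the ranks of the
fixpoint's body grow along edges. Challenger wins by always asking for the next
successor, which produces a strictly increasing thread.

\paragraph*{The queue}
A \emph{token} of $M$ is a pair $(a,\uparrow)$ or $(a,\downarrow)$ with value
$a\in V(M)$. Along a play we maintain a list $q_t$ containing each token of
$M_t$ once. Its places are numbered from $1$, and there are at most $2k$ of
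them. The list $q_0$ is sorted by value, with $\downarrow$ before $\uparrow$.
Round $t$ updates the list in three stages.
\begin{enumerate} \setlength{\itemsep}{-0.2em}
  \item Every token whose value is not in $K_t$ \emph{slides}, in the direction
        of its arrow, to the nearest value in $K_t$. It retains its place in
        the list.
  \item Every token that now equals a token at an earlier place is deleted.
  \item The missing tokens of $M_{t+1}$ are appended, in sorted order.
\end{enumerate}
Let $i$ be the first place whose token slides. The \emph{priority} of the round
is $2i$ if this token is deleted, and $2i+1$ if it is not. If no token slides,
the priority is $4k+2$.

\begin{lemma} \label{lemma_queue}
Builder wins an infinite play if and only if the least recurring priority of its
rounds is even.
\end{lemma}
\begin{proof}
Suppose the least recurring priority is $2i+1$. A token can be deleted only if
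it, or an earlier token, slides. So from some round on nothing is deleted at
places $1,\ldots,i$. The token at place $i$ then stays there and slides
infinitely often. Its successive values form a thread, and Builder loses.

Conversely, suppose a thread $(a_t)$ takes infinitely many values. By symmetry,
let it be non-decreasing. Its supremum $a$ exceeds every $a_t$. Call a value
\emph{permanent} if it lies in $K_t$ for all large $t$. At most $k$ values are
permanent, so for some $s$ none of them lies in $[a_s,a)$. Follow the token
$(a_s,\uparrow)$ of $q_s$; whenever it is deleted, follow the first token equal
to it. Since $a_t\in K_t$, induction shows that its value after round $t\ge s$
lies in $K_t\cap[a_s,a_t]$. So it slides infinitely often, as otherwise its
final value would be permanent.

The place of this token never increases, and so is eventually a constant~$i$.
From then on nothing is deleted at places $1,\ldots,i$, hence no even priority
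below $2i+1$ occurs. But every slide of the token yields a priority of at most
$2i+1$. The least recurring priority is therefore odd.
\end{proof}

\paragraph*{Shapes}
By Lemma~\ref{lemma_queue}, the mosaic game is an infinite parity game with
Builder as $\exists$. Its vertices, which we call \emph{configurations}, are a
start vertex, the pairs $(M,q)$ of a mosaic and a list of its tokens, and the
triples $(M,q,w)$ in which a demand has been picked. A triple determines the
priority of its round and is given that priority. The other configurations get
priority $4k+2$.

An increasing bijection $f$ of $[0,1]$ acts on configurations, by being applied
to all ranks and token values. Our definitions only compare numbers, so $f$
preserves moves, owners and priorities. The \emph{shape} of a configuration is
its orbit under these bijections. Let $\calG_\varphi$ be the parity game on
shapes, which has an edge wherever there is a move between representatives.
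An edge leaving a shape can be realised from each configuration of that shape.
So either player can follow a strategy for $\calG_\varphi$ in the mosaic game.

A move involves at most $2k$ numbers. Hence all shapes and edges have
representatives in which all numbers are multiples of $1/(2k)$. There are
$2^{O(k\log k)}$ such configurations, since each is described by $O(k)$ items
with $O(k)$ possibilities apiece. By enumerating them and their pairs, we
construct $\calG_\varphi$ in time $2^{O(k\log k)}$. In particular
$\calG_\varphi$ is finite. By Theorem~\ref{thrm_parity} one of the players wins
it from the start vertex, and that player also wins the mosaic game.


\section{Algorithm for finite satisfiability} \label{sec_alg}

The algorithm constructs $\calG_\varphi$ and accepts if Builder wins it. By
Theorem~\ref{thrm_parity} this takes time $2^{O(k^2\log k)}$. Since
$k=|\varphi|^2n^n+2$, the time is doubly exponential in $|\varphi|$, and singly
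exponential when $n$ is bounded. It remains to prove that the algorithm is
correct.

\begin{proposition} \label{prop_finite}
The sentence $\varphi$ has a finite model if and only if Builder wins
$\calG_\varphi$.
\end{proposition}


\subsection{From a winning strategy to a finite model}

Let $\sigma$ be a positional winning strategy of Builder in $\calG_\varphi$, and
let $L$ be the number of shapes. A play of the mosaic game, possibly unfinished,
\emph{follows} $\sigma$ if its sequence of shapes does.

\begin{claim} \label{claim_bounded}
In a play that follows $\sigma$, every thread takes at most $kL$ values.
\end{claim}
\begin{proof}
Otherwise, by the pigeonhole principle, there are rounds $s<t$ with
$a_s\neq a_t$ such that $(M_s,q_s)$ and $(M_t,q_t)$ have the same shape, and
$a_s$ has as many predecessors in $V_s$ as $a_t$ has in $V_t$. An increasing
bijection $f$ that maps the first configuration to the second then maps $a_s$
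to $a_t$.

Let $\rho$ be the part of the play between these two configurations. The path
$f(\rho)$ begins where $\rho$ ends, so after $\rho$ we may continue with
$f(\rho),f^2(\rho),\ldots$ instead of the original play. As $\sigma$ is
positional, this infinite play follows $\sigma$ and is won by Builder. Yet it
has the thread
\[
  a_s,\ldots,a_{t-1},\ f(a_s),\ldots,f(a_{t-1}),\ f^2(a_s),\ldots
\]
in which the values $f^j(a_s)$ are all distinct, a contradiction.
\end{proof}

Put $K_{-1}=\{0,1\}$. A \emph{gap} of $K_t$ is an interval between two
consecutive elements of $K_t$. Call a play \emph{evenly spaced} if it follows
$\sigma$ and, for each mosaic $M_{t+1}$ played ($t\ge-1$), the set $V_{t+1}$
cuts each gap of $K_t$ into parts of equal length.

Builder can always keep the play evenly spaced. She takes any next configuration
of the shape prescribed by $\sigma$, and applies to it an increasing bijection
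that fixes $K_t$ pointwise and spreads the other values evenly. The shape is
unchanged. The move is still legal, because the ranks in $M_t|X_t$ and the
values of the surviving tokens all lie in $K_t$.

\begin{claim} \label{claim_apart}
In an evenly spaced play, any two elements $a<b$ of a set $V_t$ satisfy
$b-a\ge\varepsilon$, where $\varepsilon=k^{-2kL}$.
\end{claim}
\begin{proof}
Let $I_t=[a,b]$. For $s=t-1,\ldots,-1$, let $I_s$ be the smallest closed
interval that contains $I_{s+1}$ and has its endpoints in $K_s$. Thus
\[
   [0,1]=I_{-1}\supseteq I_0\supseteq\cdots\supseteq I_{t-1}\supseteq I_t \ .
\]
The left endpoints of $I_0,\ldots,I_{t-1}$ form a thread, and so do the right
endpoints. By Claim~\ref{claim_bounded}, at most $2(kL-1)+2=2kL$ of the
displayed inclusions are strict. It now suffices to show that the lengths
satisfy $|I_{s+1}|\ge|I_s|/k$.

The interval $I_s$ is a union of gaps of $K_s$. By minimality, each of these
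gaps overlaps $I_{s+1}$ in an interval of positive length. The endpoints of the
overlap lie in $V_{s+1}$, which cuts the gap into at most $k$ equal parts. So
$I_{s+1}$ covers at least a fraction $1/k$ of each of these gaps, and hence
of~$I_s$.
\end{proof}

The mosaics that occur in evenly spaced plays form a saturated set, because
Builder has an opening move and can answer every demand. In all of them, replace
every rank $x$ by $\varepsilon\lfloor x/\varepsilon\rfloor$. This map fixes $0$
and $1$, and by Claim~\ref{claim_apart} it is strictly increasing on each of the
sets $V(M)$. So it preserves good moves and turns mosaics into mosaics. Since
the same map is used throughout, it also turns answers into answers. The
resulting set is saturated, and it is finite because its ranks are multiples of
$\varepsilon$. By Lemma~\ref{lemma_random}, $\varphi$ has a finite model.


\subsection{From a finite model to a winning strategy}

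Let $\frakA$ be a finite model of $\varphi$, annotated as in
Lemma~\ref{lemma_ranks}. We let Builder play only mosaics that embed into
$\frakA$. She opens with a copy of a one-element restriction.

Suppose that $e$ embeds the current mosaic into $\frakA$, and that Challenger
picks a demand $w$ with support $X$. The demand $e(w)$ has a good move in
$\frakA$. Let $Y$ be the set of elements that this move assigns to the variables
of the guard. Then $e(X)\subseteq Y$ and $1\le|Y|\le n$. Copy $\frakA|Y$ into
$\{1,\ldots,n\}$ by an injection that agrees with $e^{-1}$ on $e(X)$. The copy
is an answer to $w$, and it embeds into~$\frakA$.

Thus Builder is never stuck. All ranks that she plays come from the finite
structure $\frakA$, so every thread takes finitely many values. She wins the
mosaic game, and hence also $\calG_\varphi$.

\medskip\noindent
Proposition~\ref{prop_finite} is now proved, and Main Theorem~\ref{thrm_main}
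follows.


\begin{thebibliography}{99} \setlength{\itemsep}{0pt}

\bibitem{ABN98}
H.~Andr\'eka, J.~van Benthem, I.~N\'emeti.
Modal languages and bounded fragments of predicate logic.
\emph{J. Philos. Logic} 27 (1998), 217--274.

\bibitem{BB12}
V.~B\'ar\'any, M.~Boja\'nczyk.
Finite satisfiability for guarded fixpoint logic.
\emph{Inform. Process. Lett.} 112 (2012). arXiv:1104.2262.

\bibitem{BGO10}
V.~B\'ar\'any, G.~Gottlob, M.~Otto.
Querying the guarded fragment.
In \emph{LICS 2010}. Full version: arXiv:1309.5822.

\bibitem{BG01}
D.~Berwanger, E.~Gr\"adel.
Games and model checking for guarded logics.
In \emph{LPAR 2001}.

\bibitem{Boj02}
M.~Boja\'nczyk.
Two-way alternating automata and finite models.
In \emph{ICALP 2002}.

\bibitem{DD07}
S.~Demri, D.~D'Souza.
An automata-theoretic approach to constraint LTL.
\emph{Inform. and Comput.} 205 (2007).

\bibitem{EJ91}
E.~A.~Emerson, C.~S.~Jutla.
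Tree automata, mu-calculus and determinacy.
In \emph{FOCS 1991}, 368--377.

\bibitem{EFK21}
L.~Exibard, E.~Filiot, A.~Khalimov.
Church synthesis on register automata over linearly ordered data domains.
In \emph{STACS 2021}. Full version: arXiv:2004.12141.

\bibitem{Fiuk26}
O.~Fiuk.
Random models and the guarded fragment.
arXiv:2601.05247. Conference version in \emph{STACS 2026}.

\bibitem{Gr99}
E.~Gr\"adel.
On the restraining power of guards.
\emph{J. Symbolic Logic} 64 (1999).

\bibitem{GW99}
E.~Gr\"adel, I.~Walukiewicz.
Guarded fixed point logic.
In \emph{LICS 1999}.

\bibitem{GH82}
Y.~Gurevich, L.~Harrington.
Trees, automata, and games.
In \emph{STOC 1982}.

\bibitem{GS83}
Y.~Gurevich, S.~Shelah.
Random models and the G\"odel case of the decision problem.
\emph{J. Symbolic Logic} 48 (1983).

\bibitem{Jur00}
M.~Jurdzi\'nski.
Small progress measures for solving parity games.
In \emph{STACS 2000}.

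\bibitem{LOS20}
N.~Labai, M.~Ortiz, M.~\v{S}imkus.
An ExpTime upper bound for $\mathcal{ALC}$ with integers.
In \emph{KR 2020}. Full version: arXiv:2006.02078.

\bibitem{SE89}
R.~S.~Streett, E.~A.~Emerson.
An automata theoretic decision procedure for the propositional mu-calculus.
\emph{Inform. and Comput.} 81 (1989), 249--264.

\bibitem{Zie98}
W.~Zielonka.
Infinite games on finitely coloured graphs with applications to automata on
infinite trees.
\emph{Theoret. Comput. Sci.} 200 (1998).

\end{thebibliography}

\end{document}
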